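\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\F}{{\cal F}}
\newcommand{\C}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\one}{{\bf 1}}
\newcommand{\oi}[2]{\mathopen]#1,#2\mathclose[}
\newcommand{\co}[2]{[#1,#2\mathclose[}
\newcommand{\oc}[2]{\mathopen]#1,#2]}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

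\begin{document}

\title{\bf Markovian Solutions to Scalar ODEs\\ with Borel Right Hand Side}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary Borel function $f:\R\to\R$, we determine all Markov semigroups whose sample paths are Carath\'eodory solutions of $\dot x=f(x)$, and put them in one-to-one correspondence with an explicit set of data. As a consequence, we obtain all time homogeneous Markov processes on the line with absolutely continuous paths. The classification stated by Bressan, Mazzola and Nguyen for bounded regulated $f$ turns out to be incomplete, even when $f$ is continuous: trajectories can cross a point where the semigroup is stationary, or wait at randomly located points of an uncountable set. We show that their description applies precisely to the order preserving semigroups, and we identify the functions $f$ for which no others exist.
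\end{abstract}

\section{Introduction}
\label{s:1}

Let $f:\R\to\R$ be a Borel function. This paper is concerned with random solutions of the scalar ODE
\begin{equation}\label{ode}
\dot x~=~f(x).
\end{equation}
Since no growth condition is imposed, solutions may blow up. We therefore work in the space $\C$ of continuous paths $\gamma:\co0\infty\to[-\infty,\infty]$ which remain constant from the first time $\zeta$ when they reach $\pm\infty$. A path with $\gamma(0)\in\R$ is a {\em trajectory} of (\ref{ode}) if it is a Carath\'eodory solution on $\co0\zeta$. This means that it is locally absolutely continuous there, with $\dot\gamma=f(\gamma)$ a.e. We write $X_t(\gamma)=\gamma(t)$, and call $\F_t$ the $\sigma$-algebra generated by $X_s$, $s\le t$.

\begin{definition}\label{d:M}
A {\bf Markov semigroup} is a family $(\PP_x)_{x\in[-\infty,\infty]}$ of probability measures on $\C$, Borel in $x$, such that $\PP_x\{X_0=x\}=1$ and
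\begin{equation}\label{M}
\PP_x\bigl\{X_{t+\cdot}\in G\,\big|\,\F_t\bigr\}~=~\PP_{X_t}(G)\qquad \PP_x\hbox{-a.s.}
\end{equation}
for every $x$, every $t\ge0$ and every Borel set $G\subseteq\C$. It is {\bf compatible} with (\ref{ode}) if, for each $x\in\R$, $\PP_x$-almost every path is a trajectory.
\end{definition}
A Markov semigroup is determined by its kernels $P_t(x,\cdot)=\PP_x\{X_t\in\cdot\}$, and these satisfy the Chapman--Kolmogorov equation.

The problem of finding all compatible semigroups was studied by Bressan, Mazzola and Nguyen \cite{BMN}, under two hypotheses: $f$ is bounded and has one-sided limits everywhere, and $f(y)=0$ whenever $f(y-)f(y+)=0$ or $f(y-)>0>f(y+)$. According to their main result \cite[Theorem 5.1]{BMN}, every compatible semigroup is specified by an atomless measure on $f^{-1}(0)$ which delays the motion, countably many stopping points, countably many points where every trajectory waits for an exponential time, and the probabilities of going up or down from branching points.

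We shall remove both hypotheses. We shall also have to enlarge the list, because it is incomplete even for continuous $f$.

\begin{example}\label{e:1}{\rm
Take
$$K\doteq\{0\}\cup\{-2^{-n}\,;~n\ge1\},\qquad f(x)\doteq\min\bigl\{1,\,{\rm dist}(x,K)^{1/2}\bigr\}.$$
This function is bounded and continuous, and $1/f$ is locally integrable. Let a trajectory starting at $x\ne0$ move upwards, waiting at the points $-2^{-n}$ for independent exponential times with mean $2^{-n}$, and not waiting at the origin. Let the trajectory starting at $0$ stay there forever.

A trajectory starting at $x<0$ reaches the origin at a random time which has a density. Hence $P_t(x,\{0\})=0$ for every $t$, and the conflict between the two rules at the origin has no effect on (\ref{M}). We obtain a compatible Markov semigroup; Proposition~\ref{p:1} contains a full proof. For $x<0$ and $t$ large it satisfies
$$P_t(x,\oi0\infty)~>~0~=~P_t(0,\oi0\infty).$$
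This is impossible for the kernels listed in \cite{BMN}. There, a trajectory from $x<0$ which crosses the origin undergoes all the delays met by a trajectory starting at the origin.}
\end{example}

The proof in \cite{BMN} takes for granted, in its step 3, that a trajectory arriving at a point $z$ behaves like one starting at $z$. This is the Markov property at a random time, and it does not follow from (\ref{M}). A complete description must treat the two situations separately. It involves the following ingredients.
\begin{itemize}
\item[{\bf (Q1)}] The open sets $U^+,U^-$ of points which can be crossed upwards and downwards, and an atomless measure $\mu$ on $f^{-1}(0)$ which delays the motion.
\item[{\bf (Q2)}] For each $z$, the rate $\lambda(z)\in[0,\infty]$ of the exponential time spent at $z$ by a trajectory which {\em starts} there.
\item[{\bf (Q3)}] A measure $\nu$, deciding where a trajectory {\em in transit} will wait. It waits at $z$ with probability $\nu(\{z\})$, and also at the points of a Poisson process whose intensity is the atomless part of $\nu$. A wait at $z$ is exponential, with rate $\lambda(z)$.
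\item[{\bf (Q4)}] The probabilities $\Theta$ of moving upwards from the branching points.
\end{itemize}
The new ingredient is {\bf (Q3)}. We call $z\in U^+\cup U^-$ {\em anomalous} if $\lambda(z)<\infty$ and $\nu(\{z\})<1$. Apart from conditions on supports, integrability and endpoints, the data are subject to a single constraint: $\nu$ must be infinite on every upstream neighborhood of an anomalous point. Our main result, Theorem~\ref{t:main}, states that for every Borel function $f$ these data are in one-to-one correspondence with the compatible Markov semigroups.

This generality is the natural one. By Theorem~\ref{t:ac}, every Markov semigroup with absolutely continuous paths is compatible with some Borel ODE. The classification thus covers all such semigroups, including those made of Filippov solutions, or of solutions to any autonomous differential inclusion on the line.

The paper is arranged in four further sections. Section~\ref{s:2} contains two lemmas on single trajectories. In Section~\ref{s:3} we construct a Markov semigroup from the data, and in Section~\ref{s:4} we prove that there are no others. Section~\ref{s:5} shows that anomalous points are absent exactly when the semigroup is order preserving, and gives a necessary and sufficient condition on $f$ for them to occur.

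The basic theory of Carath\'eodory solutions to (\ref{ode}) is due to Binding \cite{Bi}. The measure $\mu$, the exponential waits at fixed points and the map $\Theta$ come from \cite{BMN}; diffusion approximations are studied in the sequel \cite{BMN2}. The existence of Markovian measures on general path spaces is considered in \cite{P}. The classical theory of one-dimensional diffusions \cite{IM} assumes the strong Markov property, which an exponential wait already violates. Closer to our setting are Harlamov's continuous semi-Markov processes \cite{H,RH}, where monotone paths are described through hitting times with independent increments. These processes restart at exit times by definition, so that anomalous points are excluded. The idea that moving and resting particles can share the same points without violating (\ref{M}) was used in \cite{BLPS} to construct a fake Brownian motion.

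\section{Trajectories of a Borel ODE}
\label{s:2}

Here and in the sequel we mostly discuss upward motion. The corresponding statements for downward motion follow by reflection. For a path $\gamma$ and $y\in\R$, set
$$T_y~\doteq~\inf\{t\ge0\,;~\gamma(t)=y\}\in[0,\infty],\qquad T_{y+}~\doteq~\lim_{y'\to y+}T_{y'}\quad(y\ge\gamma(0)).$$
On $\oi{\gamma(0)}\infty$ the map $y\mapsto T_y$ is nondecreasing and left continuous. If $\gamma$ is monotone, then
\begin{equation}\label{XT}
\gamma(t)\ge y\quad\Longleftrightarrow\quad T_y\le t\qquad\qquad(y>\gamma(0)).
\end{equation}
The next two lemmas are variants of results in \cite{Bi} and \cite[Lemma 3.1]{BMN}. We prove them because no regularity of $f$ is available.

\begin{lemma}\label{l:1}
Every trajectory $\gamma$ is monotone. If it is nondecreasing, then $f>0$ a.e.~on $J\doteq\oi{\gamma(0)}{\sup\gamma}$, and for every Borel function $H\ge0$ one has
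\begin{equation}\label{cv}
\int_0^\zeta H(t)\,\one_{\{f(\gamma(t))\ne0\}}\,dt~=~\int_J H(T_z)\,\frac{dz}{f(z)}\,.
\end{equation}
In particular, $\int_{\gamma(0)}^y dz/f(z)\le T_y<\infty$ for $y\in J$. The same holds for solutions defined on a bounded time interval.
\end{lemma}

\pf For $0\le s<t<\zeta$ and every bounded Borel function $h$ we have
\begin{equation}\label{chain}
\int_s^t h(\gamma(r))\,\dot\gamma(r)\,dr~=~\int_{\gamma(s)}^{\gamma(t)}h(z)\,dz .
\end{equation}
Indeed, this is the chain rule when $h$ is continuous, and the identity is preserved by bounded pointwise limits. The choice $h={\rm sign}\,f$ gives
$$\int_s^t|\dot\gamma(r)|\,dr~=~\int_{\gamma(s)}^{\gamma(t)}{\rm sign}\,f(z)\,dz~\le~|\gamma(t)-\gamma(s)|.$$
Equality must hold. Hence $\gamma$ is monotone, and $f>0$ a.e.~on $J$ if $\gamma$ is nondecreasing. In this case (\ref{chain}) extends to all Borel $h\ge0$. To obtain (\ref{cv}), take $h(z)=H(T_z)/f(z)$ on $J\cap\{f>0\}$ and $h=0$ elsewhere, and note that $T_{\gamma(t)}=t$ whenever $\dot\gamma(t)>0$.
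\eop

\begin{lemma}\label{l:2}
Let $x<b\le\infty$, with $f>0$ a.e.~on $\oi xb$. Let $\eta$ be a positive measure on $\co xb$ whose restriction to $\{f\ne0\}$ is $dz/|f(z)|$. Assume that on each compact subset of $\co xb$ it is the sum of a finite measure and finitely many atoms of infinite mass. Then the path
\begin{equation}\label{inv}
\gamma(t)~\doteq~\sup\Bigl(\{x\}\cup\bigl\{y\in\oi xb\,;~\eta(\co xy)\le t\bigr\}\Bigr)
\end{equation}
is continuous and nondecreasing, and $T_y=\eta(\co xy)$ for real $y\in\oc xb$. The time it spends in a Borel set $G\subseteq\co xb$ is at most $\eta(G)$. It is a trajectory, provided that $b=\infty$, or $\eta(\co xb)=\infty$, or $f(b)=0$.
\end{lemma}

\pf Let $c$ be the first atom of infinite mass, if there is one; in this case $f(c)=0$. Otherwise let $c=b$. Set $\tau\doteq\eta(\co xc)$. On $\co xc$ the function $y\mapsto\eta(\co xy)$ is finite, left continuous and strictly increasing, and $\gamma$ is its generalized inverse. Hence $\gamma$ is continuous, it maps Lebesgue measure on $\co0\tau$ to the restriction of $\eta$ to $\co xc$, and $\gamma(t)=c$ for $t\ge\tau$.

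If $t<\tau$ and $T_{\gamma(t)}<t$, then $\gamma(t)$ is an atom of $\eta$, and thus a zero of $f$. Therefore, for every $t<\tau$,
$$\int_0^tf(\gamma(s))\,ds~=~\int_{\co x{\gamma(t)}}f\,d\eta~=~\gamma(t)-x,$$
where the integrands are a.e.~nonnegative. If $\tau$ and $c$ are both finite, the hypotheses give $f(c)=0$, so the equation holds also after time $\tau$.
\eop

\section{A Markov semigroup with randomly located waiting times}
\label{s:3}

For $\lambda\in[0,\infty]$ we denote by $\Exp_\lambda$ the exponential law with rate $\lambda$, with the conventions $\Exp_0=\delta_\infty$, $\Exp_\infty=\delta_0$ and $e^{-\infty}=0$.

\begin{definition}\label{d:data}
The data $(U^+,U^-,\lambda,\mu,\nu,\Theta)$ are {\bf admissible} for $f$ if the following conditions hold.
\begin{itemize}
\item[{\bf (D1)}] $U^+$ and $U^-$ are disjoint open subsets of $\R$, with $f>0$ a.e.~on $U^+$ and $f<0$ a.e.~on $U^-$. We write $U\doteq U^+\cup U^-$.
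\item[{\bf (D2)}] $\lambda:\R\to[0,\infty]$ is a Borel function, and $B\doteq\{\lambda<\infty\}\subseteq f^{-1}(0)$.
\item[{\bf (D3)}] $\mu$ and $\nu$ are positive Borel measures on $U$. The measure $\mu$ is atomless and concentrated on $f^{-1}(0)\setminus B$. The measure $\nu$ is concentrated on $B$ and satisfies $\nu(\{z\})\le1$, with strict inequality if $\lambda(z)=0$. Setting
$$m~\doteq~\frac{dz}{|f(z)|}+\mu,\qquad\qquad\kappa~\doteq~m+\frac{\nu}{1+\lambda}\,,$$
the measure $\kappa$ is finite on compact subsets of $U$.
\end{itemize}
Call an interval {\bf short} if it is contained in $U$ and its $\kappa$-measure is finite. Let $\cR^+$ be the set of points $x$ such that some $\oi x{x+\ve}\subseteq U^+$ is short, and $\cR^-$ the set of points $x$ such that some $\oi{x-\ve}x\subseteq U^-$ is short. Let $\cA$ be the set of points $x\notin U$ such that some $\oi{x-\ve}x\subseteq U^+$, or some $\oi x{x+\ve}\subseteq U^-$, is short.
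\begin{itemize}
\item[{\bf (D4)}] $\lambda=0$ on $\cA$, and also outside $\cR^+\cup\cR^-$.
\item[{\bf (D5)}] $\Theta$ maps the countable set $\Omega^*\doteq\cR^+\cap\cR^-\cap\{\lambda>0\}$ into $[0,1]$.
\item[{\bf (D6)}] Call $z\in U\cap B$ {\bf anomalous} if $\nu(\{z\})<1$. If $z\in U^+$ is anomalous, then $\nu(\oi{z-\ve}z)=\infty$ for all small $\ve>0$. If $z\in U^-$ is anomalous, then $\nu(\oi z{z+\ve})=\infty$ for all small $\ve>0$.
\end{itemize}
\end{definition}

The sets $\cR^\pm$ consist of the points from which one can depart upwards or downwards, while $\cA$ consists of the endpoints which can be reached. Note that $\cR^\pm$ is obtained from $U^\pm$ by adding some endpoints of its components. We extend $\Theta$ to $\R$ by setting $\Theta=1$ on $(\cR^+\setminus\cR^-)\cap\{\lambda>0\}$, and $\Theta=0$ at all other points outside $\Omega^*$. Since $U\cap f^{-1}(0)$ is Lebesgue null, we have
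\begin{equation}\label{mB}
m(B)=0,\qquad\qquad\lambda=\infty\quad\hbox{a.e.~on }U.
\end{equation}

We first construct the waiting times, using only {\bf (D1)--(D3)}. The measure $\nu$ is $\sigma$-finite; call $\nu^c$ its atomless part. Take a Poisson process on $U\times\oc0\infty$ with intensity $\nu^c(dz)\,\Exp_{\lambda(z)}(ds)$. For each atom $z$ of $\nu$, independently and with probability $\nu(\{z\})$, add one pair $(z,s)$ where $s$ has law $\Exp_{\lambda(z)}$. Call $N$ the resulting random set of pairs. Their first coordinates are a.s.~distinct, and form the set $\Sigma\subseteq B$ of {\em waiting sites}. Define the random measure
$$\xi~\doteq~m+\sum_{(z,s)\in N}s\,\delta_z\,.$$
The parts of $N$ lying over disjoint subsets of $U$ are independent. Moreover, for every interval $J\subseteq U$,
\begin{equation}\label{void}
\PP\{\Sigma\cap J=\emptyset\}~=~e^{-\nu^c(J)}\prod_{z\in J}\bigl(1-\nu(\{z\})\bigr)~\le~e^{-\nu(J)}.
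\end{equation}
Let $N^z$ denote $N$ with the pair over $z$, if any, removed. For every measurable $H\ge0$,
\begin{equation}\label{mecke}
\EE\sum_{(z,s)\in N}H(z,s,N^z)~=~\int\!\!\int\EE\bigl[H(z,s,N^z)\bigr]\,\Exp_{\lambda(z)}(ds)\,\nu(dz).
\end{equation}
For the Poisson part this is the Mecke equation \cite[Theorem 4.1]{LP}. For the atoms it follows from independence.

For $q>0$, introduce
\begin{equation}\label{Aq}
\ell_q(z)~\doteq~\frac{\lambda(z)}{\lambda(z)+q}\,,\qquad\qquad A_q~\doteq~q\,m+\frac{q}{q+\lambda}\,\nu~=~\frac{q(1+\lambda)}{q+\lambda}\,\kappa ,
\end{equation}
where the fractions are understood as limits when $\lambda=\infty$. Denoting by $A_q^c$ the atomless part of $A_q$, set
\begin{equation}\label{Pi}
\Pi_q(J)~\doteq~e^{-A_q^c(J)}\prod_{z\in J}\bigl(1-A_q(\{z\})\bigr).
\end{equation}
The formula for the Laplace functional of a Poisson process \cite[Theorem 3.9]{LP} yields
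\begin{equation}\label{Lxi}
\EE\bigl[e^{-q\xi(J)}\bigr]~=~\Pi_q(J).
\end{equation}
By {\bf (D3)} all atoms of $A_q$ have mass $<1$. In addition, the density of $A_q$ with respect to $\kappa$ lies between $1$ and $q$. Consequently,
\begin{equation}\label{pos}
\Pi_q(J)>0\quad\Longleftrightarrow\quad\kappa(J)<\infty .
\end{equation}
Finally, (\ref{mecke}) gives
$$\EE\sum_{(z,s)\in N,\ z\in J}\min\{1,s\}~\le~\int_J\min\{1,1/\lambda\}\,d\nu~\le~2\kappa(J).$$
Hence, on a short interval, $\xi$ is a.s.~the sum of a finite measure and finitely many infinite atoms.

Given admissible data and $x\in\R$, we now define a random path $X$ starting at $x$. Take a time $W$ with law $\Exp_{\lambda(x)}$, and a sign $\chi$ which equals $+1$ with probability $\Theta(x)$, such that $W,\chi,N$ are independent.
\begin{itemize}
\item[(i)] If $\lambda(x)=0$, then $X_t\equiv x$.
\item[(ii)] If $\lambda(x)>0$ and $\chi=+1$, then $x\in\cR^+$. Let $b$ be the right endpoint of the component of $U^+$ which contains a right neighborhood of $x$. We define $X$ by (\ref{inv}), taking
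\begin{equation}\label{eta}
\eta~=~W\delta_x+\xi\big|_{\oi xb}\,.
\end{equation}
\item[(iii)] If $\lambda(x)>0$ and $\chi=-1$, then $x\in\cR^-$, and the construction is symmetric.
\end{itemize}
Let $\PP_x$ be the law of $X$. By Lemma~\ref{l:2} and (\ref{Lxi}), for $y>x$ we have
\begin{equation}\label{LT}
\EE_x\bigl[e^{-qT_y}\bigr]~=~\begin{cases}\Theta(x)\,\ell_q(x)\,\Pi_q(\oi xy)&\hbox{if }\oi xy\subseteq U^+,\\ 0&\hbox{otherwise.}\end{cases}
\end{equation}
For $y<x$ a symmetric formula holds, with $U^-$ and $1-\Theta(x)$.

\begin{proposition}\label{p:1}
For any admissible data, the family $(\PP_x)$ is a Markov semigroup compatible with (\ref{ode}).
\end{proposition}

\pf {\bf 1.} In case (i) we have $f(x)=0$. In case (ii), suppose that $b<\infty$ and that $\xi(\oi xb)<\infty$ with positive probability. Then $b\in\cA$, by (\ref{Lxi}) and (\ref{pos}). Hence $\lambda(b)=0$ and $f(b)=0$. By Lemma~\ref{l:2}, $X$ is thus a.s.~a trajectory. One can realize $W$ and $\chi$ as Borel functions of $x$ and of two independent uniform variables. Then $X_t$ is jointly measurable in $x$ and the random inputs, so that $x\mapsto\PP_x$ is Borel.

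\step2 Fix $x$ with $\lambda(x)>0$, fix $t>0$, and set $Z\doteq X_t$. By the usual induction on the number of times, (\ref{M}) will follow if we show that
\begin{equation}\label{M1}
\PP\{X_{t+s}\ge y\,|\,\F_t\}~=~P_s(Z,[y,\infty])\qquad\hbox{for all }s>0,~y\in\R .
\end{equation}
On the event $\{Z=x\}=\{W\ge t\}$ the past is trivial, and (\ref{M1}) follows from the lack of memory of $W$. On the event $\{Z=b\}$ the path remains at $b$, as does $\PP_b$ by step 1. By symmetry, it remains to consider
$$\Gamma~\doteq~\{x<Z<b\}.$$
On $\Gamma$ both sides of (\ref{M1}) equal $1$ if $y\le Z$, and $0$ if $y>b$. If $Z<y\le b$, then
\begin{equation}\label{R}
T_y-t~=~R+\xi(\oi Zy),\qquad\hbox{where}\quad R~\doteq~W+\xi(\oc xZ)-t~\ge~0
\end{equation}
is the residual waiting time at $Z$. Observe that $R=0$ if $Z\notin\Sigma$. In view of (\ref{XT}) and (\ref{LT}), it suffices to prove that
\begin{equation}\label{goal}
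\EE\bigl[F\,e^{-qR}\,e^{-q\xi(\oi Zy)}\bigr]~=~\EE\bigl[F\,\ell_q(Z)\,\Pi_q(\oi Zy)\bigr]
\end{equation}
for all $q>0$, $y\le b$, and all bounded $\F_t$-measurable $F\ge0$ vanishing outside $\{x<Z<y\}$.

\step3 The key point is that, at the fixed time $t$, the path is not passing through a point of $B$ without waiting there. Namely, we claim that
\begin{equation}\label{key}
\Gamma'~\doteq~\Gamma\cap\{Z\in B\setminus\Sigma\}\quad\hbox{has probability zero.}
\end{equation}
Let $L(N)$ be the set of times which the path (\ref{inv}), built from $\eta=\xi|_{\oi xb}$, spends in $\oi xb\cap B\setminus\Sigma$. By Lemma~\ref{l:2} and (\ref{mB}), $L(N)$ is Lebesgue null. The same is true of each $L(N^u)$. On $\Gamma'$ we have $t-W\in L(N)$. We distinguish three cases.

\smallskip
CASE 1: $\lambda(x)<\infty$. Then $W$ has a density and is independent of $N$. Hence $\PP(\Gamma')=0$.

\smallskip
CASE 2: $\lambda(x)=\infty$, and there is a pair $(u,s)\in N$ with $x<u<Z$. Then $s<\infty$, and removing this pair advances the arrival at $Z$ by the amount $s$. On $\Gamma'$ we thus have $t-s\in L(N^u)$. For $u\in B$, the law $\Exp_{\lambda(u)}$ is absolutely continuous on $\oi0\infty$. By (\ref{mecke}), the expected number of pairs with $s<\infty$ and $t-s\in L(N^u)$ is therefore zero.

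\smallskip
CASE 3: $\lambda(x)=\infty$, and $\Sigma\cap\oi xZ=\emptyset$. On $\Gamma'$ we then have $m(\oi xZ)=t$. This equation has at most one solution $z_0\in\oi xb$, which is not random. This part of $\Gamma'$ is empty unless $z_0\in B$, and it is contained in $\{\Sigma\cap\oc x{z_0}=\emptyset\}$. By {\bf (D6)}, either $\nu(\{z_0\})=1$ or $\nu(\oi x{z_0})=\infty$. In both cases (\ref{void}) gives probability zero.

\step4 We now show that, for every bounded $\F_t$-measurable $F\ge0$ vanishing outside $\Gamma$,
\begin{equation}\label{res}
\EE\bigl[F\,e^{-qR}\bigr]~=~\EE\bigl[F\,\ell_q(Z)\bigr].
\end{equation}
On $\Gamma\cap\{Z\notin\Sigma\}$ we have $R=0$, while $\ell_q(Z)=1$ a.s.~by (\ref{key}). The two integrands thus agree there.

Next, set $\tau_z\doteq W+\xi(\oi xz)$. For a pair $(z,s)\in N$ with $z\in\oi xb$, one has $Z=z$ if and only if $\chi=1$ and $\tau_z\le t\le\tau_z+s$. In this case $R=s-(t-\tau_z)$. Moreover, $F$ coincides with a function $F_z$ of $W$ and of the part of $N$ over $\oi xz$. For any Borel $h\ge0$, the identity (\ref{mecke}) and the lack of memory give
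$$\EE\bigl[F\,h(Z,R)\,\one_{\{Z\in\Sigma\}}\bigr]=\int_{\oi xb}\EE\Bigl[F_z\,\one_{\{\chi=1,\,\tau_z\le t\}}\,e^{-\lambda(z)(t-\tau_z)}\Bigr]\left(\int h(z,r)\,\Exp_{\lambda(z)}(dr)\right)\nu(dz).$$
The right hand side is the same for $h=e^{-qr}$ and for $h=\ell_q(z)$. This proves (\ref{res}).

\step5 Let $F$ be as in (\ref{goal}), and let $Z_n$ be the least multiple of $2^{-n}$ strictly larger than $Z$. For each such multiple $d$, the variable $Fe^{-qR}\one_{\{Z_n=d\}}$ depends only on $W$, $\chi$ and the part of $N$ over $\oi xd$. It is thus independent of $\xi(\oi dy)$, where $\oi dy=\emptyset$ if $d\ge y$. Summing over $d$ and using (\ref{Lxi}), we find
$$\EE\bigl[F\,e^{-qR}\,e^{-q\xi(\oi{Z_n}y)}\bigr]~=~\EE\bigl[F\,e^{-qR}\,\Pi_q(\oi{Z_n}y)\bigr].$$
As $n\to\infty$, the intervals $\oi{Z_n}y$ increase to $\oi Zy$. We pass to the limit by dominated convergence, and then apply (\ref{res}) with $F\,\Pi_q(\oi Zy)$ in place of $F$. This yields (\ref{goal}).
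\eop

Example~\ref{e:1} corresponds to $U^+=\R$, $\mu=0$ and $\nu=\sum_n\delta_{-2^{-n}}$, with $\lambda(-2^{-n})=2^n$, $\lambda(0)=0$, and $\lambda=\infty$ elsewhere. The origin is its only anomalous point.

\section{Characterization of the compatible Markov semigroups}
\label{s:4}

We now prove that the previous construction is exhaustive. Although (\ref{M}) can fail at the hitting time of a given point, the ODE forces it to hold, in a weak form, at the hitting time of Lebesgue almost every point. This will suffice to recover all the data.

\begin{theorem}\label{t:main}
Let $f:\R\to\R$ be any Borel function. For a family $(\PP_x)$ of probability measures on $\C$, these two conditions are equivalent.
\begin{itemize}
\item[(I)] $(\PP_x)$ is a Markov semigroup compatible with (\ref{ode}).
\item[(II)] $(\PP_x)$ is constructed as in Section~\ref{s:3} from admissible data $(U^+,U^-,\lambda,\mu,\nu,\Theta)$.
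\end{itemize}
Moreover, the data in (II) are uniquely determined by the semigroup.
\end{theorem}

\pf Proposition~\ref{p:1} shows that (II) implies (I). Assume (I), and for $y>x$, $q>0$ define
$$\phi_q^x(y)~\doteq~\EE_x\bigl[e^{-qT_y}\bigr].$$
This function is nonincreasing and left continuous in $y$. For such functions, $d\phi$ denotes the measure with $d\phi(\co uv)=\phi(v)-\phi(u)$.

\step1 Let $W$ be the time when the path leaves its initial point $x$. By monotonicity, $\{X_t=x\}=\{W\ge t\}$ a.s. By (\ref{M}), the nonincreasing function $t\mapsto P_t(x,\{x\})$ is multiplicative. Hence $W$ has law $\Exp_{\lambda(x)}$, where $\lambda(x)\doteq-\log P_1(x,\{x\})$ is a Borel function. A trajectory can only rest at a zero of $f$, so {\bf (D2)} holds.

Define $\Theta(x)\doteq\PP_x\{T_{x+}<\infty\}$. Again by (\ref{M}), one has $\PP_x\{W\ge t,~T_{x+}<\infty\}=e^{-\lambda(x)t}\,\Theta(x)$ for $t>0$. Since $T_{x+}=W$ whenever $T_{x+}<\infty$, this implies
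\begin{equation}\label{start}
\phi_q^x(x+)~=~\Theta(x)\,\ell_q(x).
\end{equation}

\step2 Let $V_x=\oi x{b_x}$ be the interior, possibly empty, of the set $\{y>x\,;~\PP_x\{T_y<\infty\}>0\}$. By Lemma~\ref{l:1}, $f>0$ a.e.~on $V_x$. We claim that, for all $x<y$ and $q>0$,
\begin{equation}\label{fact}
\phi_q^x(y)~=~\phi_q^x(z)\,\phi_q^z(y)\qquad\hbox{for a.e. }z\in\oi xy .
\end{equation}
Both sides vanish if $z>b_x$, so it suffices to consider points where $f(z)>0$. Let $g\ge0$ be a Borel function vanishing outside $\oi xy\cap\{f>0\}$. A monotone path with $X_t\in\oi xy$ has not yet reached $y$. Hence (\ref{M}) gives
$$\EE_x\bigl[g(X_t)\,e^{-qT_y}\bigr]~=~\EE_x\bigl[g(X_t)\,e^{-qt}\,\phi_q^{X_t}(y)\bigr].$$
Integrating in $t$ and applying (\ref{cv}) to each path, we obtain
$$\int g(z)\,\phi_q^x(y)\,\frac{dz}{f(z)}~=~\int g(z)\,\phi_q^x(z)\,\phi_q^z(y)\,\frac{dz}{f(z)}\,.$$
Since $g$ is arbitrary, (\ref{fact}) follows.

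\step3 Suppose that $V_x\cap V_{x'}\ne\emptyset$. For $y$ in this intersection, (\ref{fact}) yields
$$\frac{\phi_q^x(z)}{\phi_q^x(y)}~=~\frac1{\phi_q^z(y)}~=~\frac{\phi_q^{x'}(z)}{\phi_q^{x'}(y)}\qquad\hbox{for a.e. }z\in\oi{\max\{x,x'\}}y .$$
By left continuity, $\phi_q^x$ and $\phi_q^{x'}$ are proportional on $V_x\cap V_{x'}$. Furthermore, $b_x=b_{x'}$. Indeed, assume $b_x<y<b_{x'}$. For a.e.~$z\in V_x\cap V_{x'}$, applying (\ref{fact}) to $x'$ gives $\phi_1^z(y)>0$. Applying it to $x$ then gives $\phi_1^x(y)>0$, a contradiction.

Define $U^+\doteq\bigcup_xV_x$, and define $U^-$ symmetrically. Then {\bf (D1)} holds. Each nonempty $V_x$ has the same right endpoint as the component of $U^+$ containing it. By proportionality, the formulas
$$A_q(dz)~\doteq~-\frac{d\phi_q^x(z)}{\phi_q^x(z)}\qquad\hbox{on }V_x$$
define a single measure $A_q$ on $U^+$. It is finite on compact sets, and its atoms have mass $<1$. Let $\Pi_q$ be given by (\ref{Pi}) in terms of this measure. The linear equation $d\phi=-\phi\,A_q$ is solved by the product integral $\phi(y)=\phi(x+)\,\Pi_q(\oi xy)$; see \cite{GJ}. Together with (\ref{start}), and with left continuity at $y=b_x$, this shows that {\em the given semigroup satisfies (\ref{LT})}. Note that $V_x$ is empty exactly when $\Theta(x)=0$.

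\step4 Set $\kappa\doteq A_1$. In this step we prove that
\begin{equation}\label{Aq2}
A_q~=~\frac{q(1+\lambda)}{q+\lambda}\,\kappa\qquad\hbox{for all }q>0.
\end{equation}
By Lemma~\ref{l:1}, no trajectory moves downwards from a point of $U^+$. Hence $\Theta=1$ on $U^+\cap\{\lambda>0\}$. Since $\lambda=\infty$ a.e.~on $U^+$, the intervals $V_x$ with $x\in U^+$ and $\lambda(x)=\infty$ cover $U^+$. Fix one such $x$, and write $\phi_q=\phi_q^x$. By (\ref{LT}),
\begin{equation}\label{phz}
\phi_q^z(y)~=~\ell_q(z)\,\frac{\phi_q(y)}{\phi_q(z+)}\qquad\hbox{for all }x<z<y<b_x\,.
\end{equation}
Consider the measure
$$\rho(G)~\doteq~\EE_x\int_0^\infty e^{-t}\,\one_G(X_t)\,dt .$$
By (\ref{XT}) we have $\rho(\co xy)=1-\phi_1(y)$. Therefore $\rho(\{x\})=0$, and $\rho=\phi_1\,\kappa$ on $V_x$. We now take expectations in the identity
$$e^{-qT_y}-e^{-T_y}~=~(1-q)\int_0^{T_y}e^{-t}\,e^{-q(T_y-t)}\,dt,$$
which is valid also for $T_y=\infty$. Using (\ref{M}) at each time $t$, we obtain
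$$\phi_q(y)-\phi_1(y)~=~(1-q)\int_{\oi xy}\phi_q^z(y)\,\rho(dz).$$
After inserting (\ref{phz}) and dividing by $\phi_q(y)$, this becomes
$$1-\frac{\phi_1(y)}{\phi_q(y)}~=~(1-q)\int_{\oi xy}\ell_q(z)\,\frac{\phi_1(z)}{\phi_q(z+)}\,\kappa(dz).$$
On the other hand, the quotient rule for left continuous functions of bounded variation gives
$$-\,d\Bigl(\frac{\phi_1}{\phi_q}\Bigr)~=~\frac{\phi_1(z)}{\phi_q(z+)}\,(\kappa-A_q)(dz).$$
A comparison shows that $\kappa-A_q=(1-q)\,\ell_q\,\kappa$, which is (\ref{Aq2}).

\step5 By (\ref{cv}), the restriction of $\rho$ to $V_x\cap\{f\ne0\}$ is $\phi_1(z)\,dz/f(z)$. Hence $\kappa=dz/f(z)$ on $U^+\cap\{f\ne0\}$. Define
$$\mu~\doteq~\kappa\big|_{f^{-1}(0)\setminus B}\,,\qquad\qquad\nu~\doteq~(1+\lambda)\,\kappa\big|_B\,,$$
and proceed in the same way on $U^-$. Then $\kappa$ and $A_q$ agree with the measures in {\bf (D3)} and (\ref{Aq}). Moreover,
$$q\,\mu(\{z\})+\frac q{q+\lambda(z)}\,\nu(\{z\})~=~A_q(\{z\})~<~1\qquad\hbox{for all }q>0.$$
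Letting $q\to\infty$, we see that $\mu$ is atomless and $\nu(\{z\})\le1$. If $\lambda(z)=0$, the inequality reads $\nu(\{z\})<1$. This proves {\bf (D3)}. In particular, we can now use the random measure $\xi$ and the formulas (\ref{void})--(\ref{pos}).

\step6 Let $\lambda(x)>0$. If $\Theta(x)>0$, then $V_x\ne\emptyset$, and (\ref{LT}), (\ref{pos}) imply $x\in\cR^+$. Likewise, $\Theta(x)<1$ implies $x\in\cR^-$. Hence $\lambda=0$ outside $\cR^+\cup\cR^-$, and outside $\Omega^*$ the function $\Theta$ takes the values prescribed in Section~\ref{s:3}.

Next, let $b\in\cA$. To fix ideas, assume that $\oi xb\subseteq U^+$ is short. We can choose $x$ in $U^+$ with $\lambda(x)=\infty$. By (\ref{LT}), a path from $x$ reaches $b$ with positive probability, and a.s.~never exceeds $b$. Thus $P_t(x,\{b\})>0$ for some $t$, and on $\{X_t=b\}$ the path stays at $b$ afterwards. By (\ref{M}) this forces $\lambda(b)=0$. We have proved {\bf (D4)} and {\bf (D5)}.

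\step7 Suppose that {\bf (D6)} fails at an anomalous point $z\in U^+$. Then $\nu$ is finite on a left neighborhood of $z$, and has only finitely many atoms of mass $1$ there. We can thus choose $x<z$, in the same component, such that $\lambda(x)=\infty$, $\nu(\oc xz)<\infty$, and all atoms of $\nu$ in $\oc xz$ have mass $<1$.

By (\ref{LT}) and (\ref{Lxi}), the time $T_{z+}$ has the same law under $\PP_x$ as $\xi(\oc xz)$. Setting $t\doteq m(\oc xz)$, from (\ref{void}) we deduce
$$\PP_x\{T_{z+}=t\}~=~\PP\{\Sigma\cap\oc xz=\emptyset\}~>~0.$$
On the event $\{T_{z+}=t\}$ we have $X_t=z$, and the path $X_{t+\cdot}$ leaves $z$ immediately. Since $\lambda(z)<\infty$, the property (\ref{M}) at the deterministic time $t$ shows that this event has probability zero. This contradiction proves {\bf (D6)}.

\step8 The data are therefore admissible, and Proposition~\ref{p:1} provides a Markov semigroup. Both this semigroup and the given one satisfy (\ref{LT}) and its downward version. Hence they give the same law to every hitting time. By (\ref{XT}) they have the same kernels, and so they coincide.

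Finally, consider the semigroup constructed from any admissible data. Its initial waiting times determine $\lambda$. By (\ref{LT}), its functions $\phi_1^x$ determine $\Theta$, the set $U^+=\bigcup_xV_x$, and the measure $\kappa=-d\phi_1^x/\phi_1^x$ on $U^+$. The same applies to $U^-$. In turn, $\kappa$ and $\lambda$ determine $\mu$ and $\nu$. This proves uniqueness.
\eop

\begin{remark}{\rm
By (\ref{LT}) and (\ref{pos}), the trajectories are a.s.~defined in $\R$ for all times if and only if $\kappa$ gives infinite mass to every half line $\oi x\infty\subseteq U^+$ and $\oi{-\infty}x\subseteq U^-$.}
\end{remark}

The next theorem removes the ODE from the hypotheses. Its proof rests on a familiar principle: a quantity determined both by the past and by the future of a Markov process is a function of the present state.

\begin{theorem}\label{t:ac}
Let $(\PP_x)$ be a Markov semigroup such that, for each $x\in\R$, $\PP_x$-almost every path is locally absolutely continuous on $\co0\zeta$. Then it is compatible with (\ref{ode}) for some Borel function $f$. Consequently its paths are monotone, and it is one of the semigroups constructed in Section~\ref{s:3}.
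\end{theorem}

\pf Define
$$D(\gamma)~\doteq~\lim_{n\to\infty}n\bigl(\gamma(1/n)-\gamma(0)\bigr),\qquad\qquad D_t^-~\doteq~\lim_{n\to\infty}n\bigl(X_t-X_{t-1/n}\bigr),$$
using the value $0$ when a finite limit does not exist. The function
$$f(z)~\doteq~\tan\bigl(\EE_z[\arctan D]\bigr)$$
is real valued and Borel. Fix $x\in\R$. By Fubini's theorem, for a.e.~$t>0$ we have $\dot X_t=D_t^-=D(X_{t+\cdot})$ a.s.~on $\{t<\zeta\}$. Both this event and $D_t^-$ are $\F_t$-measurable. Hence, a.s.~on $\{t<\zeta\}$,
$$\arctan\dot X_t~=~\EE_x\bigl[\arctan D(X_{t+\cdot})\,\big|\,\F_t\bigr]~=~\arctan f(X_t).$$
A second application of Fubini's theorem shows that almost every path is a trajectory.
\eop

\section{Anomalous points and order preserving semigroups}
\label{s:5}

If there are no anomalous points, then $\nu$ is the counting measure on $U\cap B$. By {\bf (D3)} this set is countable, and $\lambda>0$ on it. A trajectory is then delayed by the measure $\mu$ and by an independent exponential time at each point of a fixed countable set. It can stop forever, or branch, only at points outside $U$. These are the ingredients listed in \cite{BMN}. The following theorem identifies the extra hypothesis under which they suffice.

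\begin{theorem}\label{t:ord}
Let $f$ be a Borel function. For a Markov semigroup compatible with (\ref{ode}), the three properties below are equivalent.
\begin{itemize}
\item[(i)] There are no anomalous points.
\item[(ii)] For all $x,z\in\R$, under $\PP_x$ and conditionally on $T_z<\infty$, the path $X_{T_z+\cdot}$ has law $\PP_z$ and is independent of the path up to time $T_z$.
\item[(iii)] The semigroup is order preserving, i.e., $x\mapsto P_t(x,[y,\infty])$ is nondecreasing for all $t,y$.
\end{itemize}
\end{theorem}

\pf {\bf 1.} Assume (i). Let $z>x$ be reached with positive probability, and let $b$ be as in (\ref{eta}). If $z=b$, then $z\in\cA$, and both laws in (ii) are concentrated on the constant path. If $z<b$, the path up to time $T_z$ depends on $W$, $\chi$ and the part of $N$ over $\oi xz$. The subsequent path is built from the independent measure $\xi|_{\co zb}$. Since $z$ is not anomalous, $\xi(\{z\})$ has law $\Exp_{\lambda(z)}$. This proves (ii).

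\step2 Assume (ii), and let $x<x'$. If $y>x'$, a path from $x$ must reach $x'$ before $y$. Hence $\PP_x\{T_y\le t\}\le\PP_{x'}\{T_y\le t\}$, which by (\ref{XT}) is the required inequality. If $y\le x$, the symmetric argument gives $\PP_{x'}\{T_{y'}\le t\}\le\PP_x\{T_{y'}\le t\}$ for all $y'<y$. Letting $y'\to y-$ we get $\PP_{x'}\{X_t<y\}\le\PP_x\{X_t<y\}$. Finally, if $x<y\le x'$ and $P_t(x,[y,\infty])>0$, then $f>0$ a.e.~on $\oi xy$. No trajectory from $x'$ can go below $y$, and $P_t(x',[y,\infty])=1$. This proves (iii).

\step3 Assume (iii), and let $z\in U^+\cap B$. Take $x<z<y$ in the same component, with $\lambda(x)=\infty$. By (\ref{XT}) we have $\EE_x[e^{-T_y}]\le\EE_z[e^{-T_y}]$, that is,
$$\Pi_1(\oi xy)~\le~\ell_1(z)\,\Pi_1(\oi zy).$$
Letting $x\to z-$ and $y\to z+$, we obtain
$$1-\frac{\nu(\{z\})}{1+\lambda(z)}~\le~\frac{\lambda(z)}{1+\lambda(z)}\,.$$
Thus $\nu(\{z\})=1$. Points of $U^-$ are treated symmetrically, and (i) follows.
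\eop

\begin{remark}{\rm
A diffusion $dX=f_n(X)\,dt+\sigma_n\,dw$ with smooth drift is order preserving, because solutions driven by the same Brownian motion $w$ do not cross. This property is inherited by any semigroup whose kernels $P_t(x,\cdot)$ are weak limits of the diffusion kernels, for all $t$ and $x$. Hence a semigroup with an anomalous point is never such a limit. The approximation result \cite[Theorem 1.2]{BMN2}, whose proof starts from the list in \cite{BMN}, must therefore be restricted to order preserving semigroups.}
\end{remark}

We can also decide, in terms of $f$ alone, whether compatible semigroups exist and whether they all preserve the order. Let $U^\pm_f$ be the open set of points having a neighborhood on which $\pm f>0$ a.e.~and $1/f$ is integrable.

\begin{theorem}\label{t:f}
Let $f$ be a Borel function.
\begin{itemize}
\item[(i)] A compatible Markov semigroup exists if and only if (\ref{ode}) has a local Carath\'eodory solution, forward in time, from every initial point. In this case there is a deterministic one.
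\item[(ii)] Assume that these local solutions exist. Then some compatible Markov semigroup has an anomalous point if and only if $f$ has a zero $z$ with one of the following properties:
\begin{itemize}
\item[$\bullet$] $z\in U_f^+$, and $z$ is the limit of a strictly increasing sequence of zeroes;
\item[$\bullet$] $z\in U_f^-$, and $z$ is the limit of a strictly decreasing sequence of zeroes.
\end{itemize}
\end{itemize}
In particular, if all zeroes of $f$ are isolated, every compatible semigroup is order preserving.
\end{theorem}

\pf {\bf 1.} The condition in (i) is clearly necessary. If it holds, take $U^\pm=U_f^\pm$, $\mu=\nu=0$, and $\Theta=1$ on $\Omega^*$. Set $\lambda=0$ on $f^{-1}(0)\setminus U$, and $\lambda=\infty$ elsewhere. Only {\bf (D4)} needs to be checked, at points $x\notin U$ where $f(x)\ne0$. A local solution from such a point is not constant. By Lemma~\ref{l:1} we thus have $x\in\cR^+\cup\cR^-$, say $x\in\cR^+$. If also $x\in\cA$, then $f$ is a.e.~positive and $1/f$ is integrable on both sides of $x$. This gives $x\in U_f^+$, a contradiction. The data are therefore admissible, and the corresponding semigroup is deterministic.

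\step2 For any admissible data one has $U^\pm\subseteq U_f^\pm$, and $\nu$ is concentrated on $f^{-1}(0)$. By {\bf (D6)}, an anomalous point thus has one of the properties in (ii).

Conversely, let $z\in U_f^+$ be a zero, and let $z_n$ be zeroes in the same component, strictly increasing to $z$. Modify the data of step 1 by setting $\nu=\sum_n\delta_{z_n}$, $\lambda(z_n)=2^n$ and $\lambda(z)=0$. This changes $\kappa$ by a finite measure, so that {\bf (D1)--(D5)} still hold. The only anomalous point is $z$, and it satisfies {\bf (D6)}.
\eop

Our last example shows that the atomless part of $\nu$ cannot be dispensed with, even when $f$ is bounded and continuous.

\begin{example}\label{e:2}{\rm
Let $C\subset[0,1]$ be the Cantor set. Following \cite[Remark 3.2]{BMN}, consider
$$f(x)~\doteq~\min\bigl\{1,\,{\rm dist}(x,C)^{1/3}\bigr\}.$$
Since $2\cdot3^{-2/3}<1$, the function $1/f$ is locally integrable. Choose distinct numbers $p_n\in[1/3,2/3]$, $n\ge0$. Let $\beta_n$ be the law of $\sum_kd_k3^{-k}$, where the digits $d_k\in\{0,2\}$ are independent and equal $2$ with probability $p_n$. This atomless measure is concentrated on the Borel set $B_n\subset C$ where the digit $2$ has asymptotic frequency $p_n$. Take $U^+=\R$, $\mu=0$, and
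$$\nu~=~\sum_{n\ge0}\beta_n\,,\qquad\qquad\lambda~=~\begin{cases}0&\hbox{on }B_0,\\ 2^n&\hbox{on }B_n,~n\ge1,\\ \infty&\hbox{elsewhere.}\end{cases}$$
Then $\int(1+\lambda)^{-1}d\nu<\infty$. A cylinder in $C$, obtained by fixing the first $k$ digits, has $\beta_n$-measure at least $3^{-k}$ for every $n$. Its $\nu$-measure is thus infinite. Every point of $B$ has infinitely many digits equal to $2$, so each of its left neighborhoods contains a cylinder. Hence {\bf (D6)} holds, and the data are admissible.

For this semigroup the set $\{0<\lambda<\infty\}$ is uncountable. A trajectory starting at $x<0$ a.s.~waits at infinitely many points, although it waits at any prescribed point with probability zero. With probability $1-e^{-1}$ it is eventually trapped, at a random point of $C$ whose distribution has no atoms.}
\end{example}

\end{document}
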